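\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Fock}{\mathcal{F}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}

\title[A counting proof for partial sums of Toeplitz eigenvalues]{A counting proof of the isoperimetric inequality for partial sums of Toeplitz eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Nicola, Riccardi and Tilli: in the class of circularly symmetric sets $\Omega\subset\C$ of given area, the sum of the $K$ largest eigenvalues of the Toeplitz operator $T_\Omega$ on the Fock space is maximal exactly for balls. We read the eigenvalues as the probabilities that the successive points of a single Poisson process fall in a given set. The sharp bound is then the expectation of an obvious counting inequality, which also identifies the extremal sets and the extremal orthonormal systems.
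\end{abstract}

\maketitle

\section{Introduction}

Sharp concentration estimates for analytic functions have been studied intensively in the last few years, in connection with time-frequency analysis and with entropy bounds for coherent states \cite{frank,galbis,kulikov,NT}. The model setting is the Fock space $\Fock$, which consists of the entire functions such that
\[
\|F\|_\Fock^2=\int_\C |F(z)|^2e^{-\pi|z|^2}\,dA(z)<\infty,
\]
$dA$ being the area measure. An orthonormal basis of $\Fock$ is given by
\[
e_k(z)=\frac{\pi^{k/2}z^k}{\sqrt{k!}},\qquad k=0,1,2,\ldots
\]
Every measurable set $\Omega\subset\C$ of area $0<|\Omega|<\infty$ determines a positive compact operator $T_\Omega$ on $\Fock$, called a Toeplitz or localization operator, through the quadratic form
\[
\langle T_\Omega F,F\rangle_\Fock=\int_\Omega |F(z)|^2e^{-\pi|z|^2}\,dA(z)
\]
(see \cite{daubechies,zhu}). We write $\lambda_1(\Omega)\geq\lambda_2(\Omega)\geq\cdots$ for its eigenvalues, repeated according to multiplicity.

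The Faber--Krahn inequality of Nicola and Tilli \cite{NT} states that $\lambda_1(\Omega)\leq 1-e^{-|\Omega|}$, balls being the only extremal sets. The bound had been obtained earlier by Galbis \cite{galbis} when $\Omega$ is \emph{circularly symmetric} around a point $w\in\C$, which means that
\begin{equation}\label{circ}
\Omega=\{z\in\C:\ \pi|z-w|^2\in E\}\qquad\text{for a measurable set } E\subset[0,\infty).
\end{equation}
With this parametrization the length $|E|$ equals the area $|\Omega|$, and the balls centered at $w$ correspond to the intervals starting at $0$. For the same class of sets, Nicola, Riccardi and Tilli \cite{NRT} then showed that balls are the only maximizers of every partial sum $\lambda_1(\Omega)+\cdots+\lambda_K(\Omega)$. The purpose of this note is to give a much simpler proof of their result, including all cases of equality.

\begin{remark}[Change of center]\label{remtransl}
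The operator
\[
\UU_wF(z)=e^{\pi z\overline w-\pi|w|^2/2}F(z-w)
\]
has inverse $\UU_{-w}$ and satisfies $|\UU_wF(z)|^2e^{-\pi|z|^2}=|F(z-w)|^2e^{-\pi|z-w|^2}$. Hence it is unitary on $\Fock$, and $\UU_w^*T_\Omega\,\UU_w=T_{\Omega-w}$.
\end{remark}

For an integer $K\geq1$ and $s>0$, put
\[
G_K(s)=K-\sum_{n=0}^{K-1}(K-n)\frac{s^n}{n!}e^{-s}.
\]
The two statements to be proved are Theorems 1.5 and 1.6 of \cite{NRT} (we refer throughout to the arXiv version).

\begin{theorem}[Partial sums of eigenvalues]\label{thsum}
Let $\Omega\subset\C$ be circularly symmetric, with area $s\in(0,\infty)$, and let $\Omega^*$ be a ball of area $s$. For all $K\geq1$,
\[
\sum_{k=1}^K\lambda_k(\Omega)\leq\sum_{k=1}^K\lambda_k(\Omega^*)=G_K(s),
\]
and the two sums are equal if and only if $\Omega$ is a ball, up to a null set.
\end{theorem}

This follows from a finer statement about orthonormal systems.

\begin{theorem}[Concentration of orthonormal systems]\label{thmain}
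Let $\Omega\subset\C$ be circularly symmetric around $w$, with area $s\in(0,\infty)$. Every orthonormal system $F_1,\ldots,F_K$ in $\Fock$ satisfies
\begin{equation}\label{main}
\sum_{n=1}^K\int_\Omega|F_n(z)|^2e^{-\pi|z|^2}\,dA(z)\leq G_K(s).
\end{equation}
Equality holds if and only if $\Omega$ is a ball centered at $w$, up to a null set, and $(F_1,\ldots,F_K)$ is obtained from $(\UU_we_0,\ldots,\UU_we_{K-1})$ by a unitary $K\times K$ matrix.
\end{theorem}

The proof in \cite{NRT} first reduces to $K$ monomials and replaces $\Omega$ with a superlevel set, which is a finite union of annuli. It then lowers the exponents of the monomials step by step. Each step requires an analysis of boundary terms and a new application of the bathtub principle. More recently, Abreu \cite{abreu} proved the inequalities for \emph{all} sets of finite area, as conjectured in \cite{NRT}. He deduces them from De Palma's majorization theorem for Husimi functions \cite{depalma}, which in turn rests on the theory of Gaussian quantum channels \cite{DTG}. That argument does not address the uniqueness of the extremal sets.

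Our proof is confined to circularly symmetric sets, like that of \cite{NRT}, but it needs none of these tools. Let $X_0<X_1<\cdots$ be the points of a Poisson process of unit rate on $(0,\infty)$. For $\Omega$ as in \eqref{circ}, the eigenvalues of $T_\Omega$ are the probabilities $\PP(X_k\in E)$. A sum of $K$ eigenvalues is therefore the expected number of points in $E$ among $K$ points with prescribed labels. That number can exceed neither $K$ nor the total number $N$ of points in $E$. But the law of $N$ depends only on $|E|=s$, and $\EE\min\{N,K\}=G_K(s)$.

The ingredients are classical. The formula for the eigenvalues goes back to \cite{daubechies,seip}, and the expansion \eqref{diag} below is also the starting point of \cite{galbis}. The weights \eqref{weights} come from the usual proof of Ky Fan's maximum principle \cite{fan}. Gamma variables describe the radial distribution of the monomials in Kostlan's theorem on Gaussian matrices \cite{kostlan}. Their convolution structure was used for majorization in phase space in \cite{vanbever}, and consecutive monomials are compared through a doubly stochastic kernel in \cite{upadhyaya}. The step that appears to be new is to realize all these variables in one Poisson process and to count its points.

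\section{Proof of Theorems \ref{thsum} and \ref{thmain}}

Let $\xi_0,\xi_1,\ldots$ be independent random variables with density $e^{-t}$ on $(0,\infty)$, and set
\[
X_k=\xi_0+\cdots+\xi_k,\qquad p_k(t)=\frac{t^k}{k!}e^{-t},\qquad k\geq0.
\]
We need two textbook properties of this Poisson process (see \cite{kingman}). Their short proof is recalled in the Appendix.

\begin{lemma}\label{poisson}
\leavevmode
\begin{enumerate}
\item[(a)] $X_k$ has density $p_k$ on $(0,\infty)$. For $i<j$, the pair $(X_i,X_j)$ has a density which is strictly positive on $\{(x,y):0<x<y\}$.
\item[(b)] If $E\subset(0,\infty)$ is a Borel set of measure $s<\infty$, then $N=\#\{k:X_k\in E\}$ satisfies $\PP(N=n)=e^{-s}s^n/n!$ for all $n\geq0$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thmain}]
By Remark \ref{remtransl} we may take $w=0$. After a change on a null set, the set $E$ in \eqref{circ} is a Borel subset of $(0,\infty)$. Parseval's identity on each circle $\pi|z|^2=t$, followed by integration in $t$, gives
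\begin{equation}\label{diag}
\int_\Omega|F(z)|^2e^{-\pi|z|^2}\,dA(z)
=\sum_{k\geq0}|\langle F,e_k\rangle_\Fock|^2\int_Ep_k(t)\,dt
=\sum_{k\geq0}|\langle F,e_k\rangle_\Fock|^2\,\PP(X_k\in E)
\end{equation}
for every $F\in\Fock$. Define
\begin{equation}\label{weights}
c_k=\sum_{n=1}^K|\langle F_n,e_k\rangle_\Fock|^2,\qquad k\geq 0.
\end{equation}
Then $0\leq c_k\leq1$ by Bessel's inequality, and $\sum_kc_k=K$ by Parseval's identity. Therefore, with $N$ as in Lemma \ref{poisson}(b),
\begin{equation}\label{count}
S:=\sum_{k:\,X_k\in E}c_k\ \leq\ \min\{N,K\}.
\end{equation}
By \eqref{diag}, the left-hand side of \eqref{main} is $\EE S$. By Lemma \ref{poisson}(b),
\[
\EE\min\{N,K\}=K-\sum_{n=0}^{K-1}(K-n)\,\PP(N=n)=G_K(s).
\]
So \eqref{main} follows by taking expectations in \eqref{count}.

\smallskip

Suppose now that equality holds in \eqref{main}, so that $S=\min\{N,K\}$ almost surely. If $c_i<1$ and $X_i\in E$, then $S<N$ (recall that $N$ is almost surely finite). If $c_j>0$ and $X_j\notin E$, then $S<K$. Consequently,
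\begin{equation}\label{rigid}
c_i<1\ \text{ and }\ c_j>0\quad\Longrightarrow\quad\PP(X_i\in E,\ X_j\notin E)=0.
\end{equation}
We use this with $i<j$ to identify the functions, and with $i>j$ to identify the set.

Since $0<|E|<\infty$, the set $\{0<x<y:\ x\in E,\ y\notin E\}$ has positive measure. By Lemma \ref{poisson}(a), the probability in \eqref{rigid} is thus positive whenever $i<j$. Hence $c_j>0$ forces $c_i=1$ for all $i<j$. As $\sum_kc_k=K$, we conclude that
\begin{equation}\label{optimalc}
c_k=1\quad\text{for }k<K,\qquad c_k=0\quad\text{for }k\geq K.
\end{equation}
By \eqref{weights}, this says exactly that $F_1,\ldots,F_K$ is an orthonormal basis of the span of $e_0,\ldots,e_{K-1}$, that is, the two systems differ by a unitary matrix.

We may now take $i=K$ and $j=0$ in \eqref{rigid}. By Lemma \ref{poisson}(a), the set $\{0<x<y:\ x\notin E,\ y\in E\}$ is null. By Fubini's theorem, almost every $y\in E$ satisfies $|(0,y)\setminus E|=0$, and hence $y\leq s$. Since $|E|=s$, it follows that $E=(0,s)$ up to a null set. Thus $\Omega$ is a ball centered at the origin, up to a null set.

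Conversely, if $E=(0,s)$, then $X_k\in E$ exactly when $k<N$. If \eqref{optimalc} also holds, then \eqref{count} is an equality, and so is \eqref{main}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thsum}]
Theorem \ref{thmain}, applied to the first $K$ orthonormal eigenfunctions of $T_\Omega$, gives $\sum_{k=1}^K\lambda_k(\Omega)\leq G_K(s)$, with equality only if $\Omega$ is a ball up to a null set. By Remark \ref{remtransl}, it remains to compute the sum for the ball $\Omega^*$ centered at the origin, for which $E=(0,s)$. By \eqref{diag}, $T_{\Omega^*}$ is diagonal in the basis $(e_k)$, with decreasing entries $\PP(X_k<s)=\PP(N>k)$. Hence
\[
\sum_{k=1}^K\lambda_k(\Omega^*)=\sum_{k=0}^{K-1}\PP(N>k)=\EE\min\{N,K\}=G_K(s).\qedhere
\]
\end{proof}

\begin{remark}
Formula \eqref{diag} involves only the individual laws of the $X_k$, so their joint law is at our disposal. In Kostlan's theorem \cite{kostlan} the same gamma variables are independent. Coupling them through a Poisson process has two advantages. The law of $N$ depends on $E$ only through its measure, which makes the bound uniform. Moreover, the points are ordered, which makes the bound exact for balls.
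\end{remark}

\appendix
\section{Two properties of the Poisson process}

\begin{proof}[Proof of Lemma \ref{poisson}]
The linear map $(\xi_0,\ldots,\xi_k)\mapsto(X_0,\ldots,X_k)$ has determinant $1$. Hence $(X_0,\ldots,X_k)$ has density
\begin{equation}\label{joint}
e^{-x_k}\quad\text{on}\quad\{0<x_0<\cdots<x_k\}.
\end{equation}

(a) Integrating \eqref{joint} in $x_0,\ldots,x_{k-1}$ gives $p_k(x_k)$. For $i<j$, the difference $X_j-X_i$ is independent of $X_i$ and has the law of $X_{j-i-1}$. So $(X_i,X_j)$ has density $p_i(x)\,p_{j-i-1}(y-x)>0$ on $\{0<x<y\}$.

(b) Assume first that $E\subset(0,L)$ with $L<\infty$. Since $\PP(X_k<L)\leq L^{k+1}/(k+1)!\to0$, almost surely only finitely many points lie in $(0,L)$. For $k\geq n$, consider the event that exactly $k$ points lie in $(0,L)$ and exactly $n$ of them lie in $E$. It occurs when $X_k\geq L$ and $(X_0,\ldots,X_{k-1})\in Q$, where $Q$ is the set of vectors in $(0,L)^k$ with exactly $n$ coordinates in $E$. The set $Q$ has volume $\binom kn s^n(L-s)^{k-n}$ and is invariant under permutations of the coordinates, so its increasing vectors account for a fraction $1/k!$ of this volume. Using \eqref{joint} and $\int_L^\infty e^{-x_k}\,dx_k=e^{-L}$, and summing over $k$, we get
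\[
\PP(N=n)=\sum_{k\geq n}\frac{e^{-L}}{k!}\binom kn s^n(L-s)^{k-n}=\frac{s^n}{n!}e^{-s}.
\]
For a general $E$, let $N_L$ be the number of points in $E\cap(0,L)$. As $L\to\infty$, the events $\{N_L\leq n\}$ decrease to $\{N\leq n\}$ and $|E\cap(0,L)|\to s$, so the formula passes to the limit.
\end{proof}

\begin{thebibliography}{99}

\bibitem{abreu} L.~D. Abreu, \emph{The isoperimetric inequality for the Ky Fan norm}, arXiv:2607.28376 (2026).

\bibitem{daubechies} I.~Daubechies, \emph{Time-frequency localization operators: a geometric phase space approach}, IEEE Trans. Inform. Theory \textbf{34} (1988), 605--612.

\bibitem{depalma} G.~De Palma, \emph{The Wehrl entropy has Gaussian optimizers}, Lett. Math. Phys. \textbf{108} (2018), 97--116.

\bibitem{DTG} G.~De Palma, D.~Trevisan and V.~Giovannetti, \emph{Passive states optimize the output of bosonic Gaussian quantum channels}, IEEE Trans. Inform. Theory \textbf{62} (2016), 2895--2906.

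\bibitem{fan} K.~Fan, \emph{On a theorem of Weyl concerning eigenvalues of linear transformations. I}, Proc. Nat. Acad. Sci. U.S.A. \textbf{35} (1949), 652--655.

\bibitem{frank} R.~L. Frank, \emph{Sharp inequalities for coherent states and their optimizers}, Adv. Nonlinear Stud. \textbf{23} (2023), Paper No. 20220050.

\bibitem{galbis} A.~Galbis, \emph{Norm estimates for selfadjoint Toeplitz operators on the Fock space}, Complex Anal. Oper. Theory \textbf{16} (2022), Paper No. 15.

\bibitem{kingman} J.~F.~C. Kingman, \emph{Poisson Processes}, Oxford University Press, 1993.

\bibitem{kostlan} E.~Kostlan, \emph{On the spectra of Gaussian matrices}, Linear Algebra Appl. \textbf{162--164} (1992), 385--388.

\bibitem{kulikov} A.~Kulikov, \emph{Functionals with extrema at reproducing kernels}, Geom. Funct. Anal. \textbf{32} (2022), 938--949.

\bibitem{NRT} F.~Nicola, F.~Riccardi and P.~Tilli, \emph{The isoperimetric inequality for partial sums of Toeplitz eigenvalues in the Fock space}, SIAM J. Math. Anal. \textbf{58} (2026), 3898--3920; arXiv:2503.07069.

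\bibitem{NT} F.~Nicola and P.~Tilli, \emph{The Faber--Krahn inequality for the short-time Fourier transform}, Invent. Math. \textbf{230} (2022), 1--30.

\bibitem{seip} K.~Seip, \emph{Reproducing formulas and double orthogonality in Bargmann and Bergman spaces}, SIAM J. Math. Anal. \textbf{22} (1991), 856--876.

\bibitem{upadhyaya} T.~Upadhyaya, Z.~Van Herstraeten, J.~Davis, O.~Hahn, N.~Koukoulekidis and U.~Chabaud, \emph{Majorization theory for quasiprobabilities}, arXiv:2507.22986 (2025).

\bibitem{vanbever} L.~Vanbever, \emph{In Wigner phase space, convolution explains why the vacuum majorizes mixtures of Fock states}, arXiv:2104.14996 (2021).

\bibitem{zhu} K.~Zhu, \emph{Analysis on Fock Spaces}, Graduate Texts in Mathematics 263, Springer, 2012.

\end{thebibliography}

\end{document}
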